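\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2cm]{geometry}
\usepackage{enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand\R{\mathbb R}
\newcommand\T{\mathbb T}
\newcommand\W{\mathcal W}
\newcommand\cL{\mathcal L}
\newcommand\cA{\mathcal A}
\newcommand\cC{\mathcal C}
\newcommand\cE{\mathcal E}
\newcommand\dd{\mathrm d}
\DeclareMathOperator\dv{div}
\DeclareMathOperator\asym{asym}
\DeclareMathOperator\TV{TV}
\DeclareMathOperator\arsinh{arsinh}
\newcommand\step[1]{\medskip\noindent{\bf Step #1:}}

\begin{document}

\begin{center}
{\LARGE\bf A sharp reciprocity law for invasion speeds in spatially\\[3pt] periodic reaction-diffusion systems with mutations}
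\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider spatially periodic Fisher--KPP systems for a population whose types compete and mutate into one another. Griette and Matano showed that such a population can spread at different speeds to the right and to the left without any advection. We determine how large this effect can be. For two types on the line, the difference of the two speeds obeys an explicit bound that does not involve the growth rates and is optimal for every choice of the diffusion and mutation rates. If both types have the same constant diffusion rate, the bound is this rate times the mean variation of the logarithm of the ratio of the mutation rates. When the intensity of mutation is also free, we find the exact set of attainable pairs of speeds and the optimal bound on the gap between the Dirichlet and periodic principal eigenvalues. For any number of types and in any dimension, the largest asymmetry over all growth rates is zero, positive and finite, or infinite, according to whether the mutation rates satisfy detailed balance with constant weights, only with variable weights, or not at all. Finally, in dimension two or more, any non-constant ratio of mutation rates allows every compact convex set to be approximated, up to dilation, by invasion shapes.
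\end{abstract}

\noindent{\small{\bf AMS subject classifications (2020).} Primary: 35K40; Secondary: 35K57, 35P15, 92D25.\\
{\bf Keywords.} Periodic reaction-diffusion systems, spreading speed, anisotropic propagation, principal eigenvalue, detailed balance, invasion shape.}

\section{Introduction}

This paper deals with the way invasion speeds depend on the direction in the system
\begin{equation}\label{eq:sys}
\partial_tu_i=\dv(\sigma_i(x)\nabla u_i)+\Big(r_i(x)-\sum_{j=1}^d\kappa_{ij}(x)u_j\Big)u_i+\sum_{j\ne i}\big(\mu_{ij}(x)u_j-\mu_{ji}(x)u_i\big),\qquad 1\le i\le d,
\end{equation}
where $t>0$, $x\in\R^N$, and the coefficients are $L$-periodic in each coordinate. The guiding example has two types and one space variable:
\begin{equation}\label{eq:two}
\left\{\begin{aligned}
\partial_tu_1&=(\sigma_1u_1')'+(r_1-\kappa_{11}u_1-\kappa_{12}u_2)u_1+\mu_{12}u_2-\mu_{21}u_1,\\
\partial_tu_2&=(\sigma_2u_2')'+(r_2-\kappa_{21}u_1-\kappa_{22}u_2)u_2+\mu_{21}u_1-\mu_{12}u_2 .
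\end{aligned}\right.
\end{equation}
Here $u_i$ is the density of type $i$, $r_i$ is its growth rate, and $\mu_{ij}$ is the rate of mutation from $j$ to $i$. In epidemiology the types are strains of a pathogen, and the growth rates record the distribution of hosts and of treatments \cite{AG,GM2}. The system is cooperative near $0$ and competitive at high density, so it has no comparison principle.

The study of such invasions goes back to Fisher \cite{Fis} and to Kolmogorov, Petrovsky and Piskunov \cite{KPP}. For scalar equations in periodic media, the speeds are computed from a family of principal eigenvalues of the linearized operator \cite{GF,Wei}. Without advection this operator is self-adjoint, and two symmetries follow. Opposite directions are invaded at the same speed. Moreover, the periodic principal eigenvalue $\lambda_1^{per}$, which governs the survival of periodic populations, equals the generalized Dirichlet principal eigenvalue $\lambda_1^\infty$, which governs the local survival of a localized one.

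Griette and Matano \cite{GM1,GM2} extended the formula for the speed to systems like \eqref{eq:two}. Girardin \cite{Gir} treated higher dimensions and time-periodic media, and Girardin and Nadin \cite{GN} constructed pulsating waves in that setting. One of the main findings of \cite{GM1} is that both symmetries can fail for systems. The example given there \cite[Proposition 4.1 and Remark 4.2]{GM1} comes from a strong coupling limit. The phenomenon is related to the motor effect in models of intracellular transport \cite{PS}. In the other direction, symmetry is known under sufficient conditions: even coefficients or a symmetric coupling matrix \cite{GM1}, and detailed balance with constant weights (see \cite{PeS} for switching diffusions and \cite{VX} for nonlocal dispersal). To our knowledge, no necessary and sufficient condition for symmetry in all habitats was known, and no bound on the asymmetry uniform in the growth rates.

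The question studied here is the following. {\it Given the way a population moves and mutates, how much faster can a habitat make it spread in one direction than in the opposite one?} The growth rates are arbitrary and the speeds can be arbitrarily large, so there is no obvious reason for any limit. Nevertheless, for \eqref{eq:two} with $\sigma_1=\sigma_2=\sigma$ constant and $\mu_{21}/\mu_{12}$ non-constant, the rightward and leftward speeds satisfy
\begin{equation}\label{eq:headline}
|c_R-c_L|<\frac{\sigma}{L}\int_0^L\Big|\Big(\log\frac{\mu_{21}}{\mu_{12}}\Big)'\Big|\,\dd x ,
\end{equation}
and for every choice of the mutation rates the right-hand side is exactly the supremum over all habitats. Theorem \ref{thm:line} gives the optimal constants for arbitrary $\sigma_1(x)$ and $\sigma_2(x)$, and the optimal bound on $\lambda_1^\infty-\lambda_1^{per}$. For general $d$ and $N$, Theorems \ref{thm:recip} and \ref{thm:tri} show that a bound of this kind exists if and only if the mutation rates satisfy detailed balance at each point. Theorem \ref{thm:shape} shows that, once the symmetry is broken, convexity is the only closed, scale-invariant constraint on the invaded region. Realization results of a similar flavor are known for first-passage percolation \cite{HM} and for bistable equations \cite{DG}.

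Let us say where the tools come from. We use the formula of Donsker and Varadhan \cite{DV}. Its scalar version was applied to KPP speeds by Nadin \cite{Nad}, and its version for switching diffusions appears in Peletier and Schlottke \cite{PeS}. We write it in terms of densities and flows, as in the large deviation theory of Markov chains \cite{BFG}. The idea of rescaling a flow while keeping the density fixed comes from the proof of the thermodynamic uncertainty relation by Gingrich, Horowitz, Perunov and England \cite{GHPE}. Here we reverse the optimal flow and slow it down, so that the saving in kinetic cost pays for the reversal. Two further ingredients give the optimal constants: we reverse only the part of the flow that crosses the period cell, and we choose the habitat so as to make a prescribed density optimal.

Section \ref{sec:main} contains the statements. The results on \eqref{eq:sys} are proved in Section \ref{sec:gen}, and those on \eqref{eq:two} in Section \ref{sec:line}. In Section \ref{sec:sing} a singular limit is used to construct the invasion shapes. The Appendix connects the linear problem with the nonlinear one.

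\section{Main results}\label{sec:main}

We write $\T=\R^N/(L\mathbb Z)^N$. Integrals without a domain are taken over $\T$, and inequalities between vectors are componentwise.

\begin{assumption}
We have $d\ge2$. All the coefficients are smooth functions on $\T$. The functions $\sigma_i$, $\kappa_{ij}$ and $\mu_{ij}$ ($i\ne j$) are positive, and the $r_i$ have any sign.
\end{assumption}

\subsection{The linear problem. Principal eigenvalues and the invasion shape.}

The linearization of \eqref{eq:sys} at $0$ is governed by
\[
(\cL\varphi)_i=\dv(\sigma_i\nabla\varphi_i)+\sum_ja_{ij}\varphi_j,\qquad a_{ij}=\mu_{ij}\ \ (i\neq j),\qquad a_{ii}=r_i-\sum_{j\ne i}\mu_{ji}.
\]
Choosing the growth rates is thus the same as choosing the diagonal entries $a_{ii}$.

We use the following standard facts; see \cite[Proposition 2.2]{GM1}, \cite{GiM} and \cite{Kat}. For each $p\in\R^N$ there is a unique number $H(p)$ such that $\cL\varphi=H(p)\varphi$ has a positive solution with $e^{p\cdot x}\varphi$ periodic. The adjoint equation $\cL^*\psi=H(p)\psi$ has a positive solution with $e^{-p\cdot x}\psi$ periodic. The function $H$ is analytic and convex, and depends continuously on the coefficients. (It is called $-k$ in \cite{GM1}.) The periodic principal eigenvalue, and the limit of the Dirichlet principal eigenvalues in large balls, are
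\[
\lambda_1^{per}=-H(0),\qquad \lambda_1^\infty=-\min H .
\]

\begin{defn}[Invasion shape]
The growth rates are {\it viable} if $\lambda_1^{per}<0$. In that case the {\it invasion shape} is
\[
\W:=\{v\in\R^N : H^*(v)\le0\},\qquad\text{where}\quad H^*(v):=\sup_{p\in\R^N}\big(p\cdot v-H(p)\big).
\]
\end{defn}

We will see that $H^*$ is finite everywhere. Since
\begin{equation}\label{eq:eig}
\lambda_1^{per}=\min H^*,\qquad \lambda_1^\infty=H^*(0),
\end{equation}
the set $\W$ is compact and convex, and its interior $\{H^*<0\}$ is nonempty. When $N=1$ we have $\W=[-c_L,c_R]$, where $c_R=\inf_{p>0}H(p)/p$ and $c_L=\inf_{p>0}H(-p)/p$ are the spreading speeds of \cite{GM1,GM2}. They satisfy $c_R+c_L>0$, but one of them may be negative.

\begin{prop}[Spreading]\label{prop:spread}
Let the growth rates be viable, and let $u$ solve \eqref{eq:sys} with a continuous, nonnegative, nontrivial and compactly supported initial condition. For every compact set $C\subset\operatorname{int}\W$ and every closed set $C'$ disjoint from $\W$,
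\[
\liminf_{t\to\infty}\ \inf_{x\in tC}\ \min_iu_i(t,x)>0,\qquad \lim_{t\to\infty}\ \sup_{x\in tC'}|u(t,x)|=0 .
\]
\end{prop}

When $\lambda_1^\infty<0$, this is essentially the Freidlin--G\"artner formula of \cite{Gir}. We also need shapes that do not contain the origin, so a proof is included in the Appendix.

\subsection{Reciprocity in systems with any number of types.}

\begin{defn}[Asymmetry]
For a compact convex set $K$, let $\asym(K)$ be the supremum of $|s_++s_-|$ over the unit vectors $e$ for which $K\cap\R e=[s_-,s_+]e$ is nonempty.
\end{defn}

Thus $\asym(K)=0$ if and only if $K=-K$. The number $\asym(\W)$ is the largest difference between the speeds along two opposite rays, and it equals $|c_R-c_L|$ when $N=1$.

\begin{defn}[Detailed balance]
The mutation rates satisfy {\it detailed balance} if there are smooth positive functions $\pi_i$ on $\T$ such that $\mu_{ij}\pi_j=\mu_{ji}\pi_i$ for all $i\ne j$. The balance is {\it uniform} if the $\pi_i$ can be taken constant.
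\end{defn}

Detailed balance always holds when $d=2$. It is then uniform if and only if $\mu_{21}/\mu_{12}$ is constant.

\begin{thm}[Reciprocity law]\label{thm:recip}
Assume detailed balance. Let $\sigma_{\max}:=\max_i\|\sigma_i\|_\infty$ and $b:=\max_i\|\sqrt{\sigma_i}\,\nabla\log\pi_i\|_\infty$. Then, for all viable growth rates,
\[
\asym(\W)\le2b\sqrt{\sigma_{\max}},\qquad 0\le\lambda_1^\infty-\lambda_1^{per}\le\frac{b^2}4 .
\]
\end{thm}

\begin{thm}[Trichotomy]\label{thm:tri}
Fix the diffusion and mutation rates, and let $\Delta$ be the supremum of $\asym(\W)$ over all viable growth rates.
\begin{enumerate}[label={\rm(\roman*)}]
\item If uniform detailed balance holds, then $\Delta=0$.
\item If detailed balance holds but is not uniform, then $0<\Delta<\infty$.
\item If detailed balance fails, then $\Delta=\infty$.
\end{enumerate}
\end{thm}

Case (iii) requires at least three types. It occurs even when the diffusion and mutation rates are all constant.

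\subsection{On systems with two types}

Let $d=2$. We call $\omega:=\log(\mu_{21}/\mu_{12})$ the {\it mutation bias}. When $N=1$ and $E\subset\T$ is measurable, we set
\[
\cA(E):=\int_E\omega',\qquad \ell(E):=\int_E\frac1{\sqrt{\sigma_1}}+\int_{\T\setminus E}\frac1{\sqrt{\sigma_2}},
\]
\begin{equation}\label{eq:Gamma}
\Gamma_\pm:=\sup_E\frac{\pm2L\,\cA(E)}{\ell(E)^2},\qquad G:=\sup_E\frac{\cA(E)^2}{4\,\ell(E)^2}.
\end{equation}
One may think of a lineage that crosses $E$ as type $1$ and the rest of the cell as type $2$. These constants are positive unless $\omega$ is constant.

\begin{thm}[The optimal bounds on the line]\label{thm:line}
Consider \eqref{eq:two}, with $\omega$ non-constant.
\begin{enumerate}[label={\rm(\roman*)}]
\item For all viable growth rates,
\[
-\Gamma_-<c_R-c_L<\Gamma_+,\qquad 0\le\lambda_1^\infty-\lambda_1^{per}<G .
\]
\item With the diffusion and mutation rates fixed, the supremum and infimum of $c_R-c_L$ over all viable growth rates are $\Gamma_+$ and $-\Gamma_-$.
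\item Allow in addition both mutation rates to be multiplied by a common constant $M>0$. Then the set of attained pairs of speeds is exactly
\[
\{(c_R,c_L)\in\R^2 : c_R+c_L>0,\ \ -\Gamma_-<c_R-c_L<\Gamma_+\},
\]
and the supremum of $\lambda_1^\infty-\lambda_1^{per}$ is $G$.
\end{enumerate}
\end{thm}

\begin{rem}[Equal diffusion rates]
If $\sigma_1=\sigma_2=\sigma(x)$, as in \cite{GM2}, then with $\TV(\omega):=\int|\omega'|$,
\[
\Gamma_+=\Gamma_-=\frac{L\,\TV(\omega)}{\big(\int\sigma^{-1/2}\big)^2},\qquad G=\frac{\TV(\omega)^2}{16\big(\int\sigma^{-1/2}\big)^2}.
\]
This gives \eqref{eq:headline}. Taking $\sigma$ constant, $\omega$ close to a triangle wave and $\pi=(e^{-\omega/2},e^{\omega/2})$ shows that neither constant in Theorem \ref{thm:recip} can be improved.
\end{rem}

\begin{rem}[Hair-trigger effect]
By (i) and Proposition \ref{prop:spread}, localized populations persist locally as soon as $\lambda_1^{per}\le-G$. By (iii), no smaller constant depending only on $\sigma_1,\sigma_2,\omega$ has this property. Also, the left front can recede only if $c_R<\Gamma_+$.
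\end{rem}

\begin{rem}[Non-divergence form]
The main example of \cite{GM1} has diffusion terms $\sigma_i\Delta u_i$. The substitution $u_i=\sqrt{\sigma_i}\,\tilde u_i$ turns such a system into one of the form \eqref{eq:sys}, with mutation rates $\mu_{ij}\sqrt{\sigma_j/\sigma_i}$ and modified $r_i$, $\kappa_{ij}$. All our results therefore apply to it, with $\omega=\log\big(\sigma_1\mu_{21}/(\sigma_2\mu_{12})\big)$.
\end{rem}

Our last result concerns higher dimensions. We denote the Hausdorff distance by $d_H$.

\begin{thm}[Every convex shape occurs]\label{thm:shape}
Let $d=2$ and $N\ge2$. Fix $\sigma_1$, $\sigma_2$ and a non-constant smooth function $\omega$ on $\T$. Let $K\subset\R^N$ be nonempty, compact and convex, and let $\eta>0$. For every sufficiently small $\tau>0$ there are mutation rates with bias $\omega$, and viable growth rates, such that
\[
d_H(\tau^{-1}\W,K)\le\eta .
\]
\end{thm}

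The set $K$ need not contain the origin. Theorem \ref{thm:recip} shows that the dilation cannot be omitted when $\omega$ is fixed. If the $\sigma_i$ are constant, we may take $\tau=1/n$ and rescale $(t,x)$ into $(n^2t,nx)$, which multiplies $\W$ by $n$. Hence, with a free bias, the invasion shapes of two-type systems with given constant diffusion rates are dense among all nonempty compact convex sets. We do not determine which sets are attained exactly when $N\ge2$, nor the exact value of $\Delta$ outside the setting of Theorem \ref{thm:line}.

\section{Proofs of the results on general systems}\label{sec:gen}

\subsection{A variational formula for the speed}

A {\it density} is a family $m=(m_i)$ of smooth positive functions on $\T$ with $\sum_i\int m_i=1$. A {\it flow} $(J,F)$ consists of Lipschitz vector fields $J_i$ and bounded functions $F_{ij}=-F_{ji}$ on $\T$ such that
\begin{equation}\label{eq:flow}
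\dv J_i=\sum_jF_{ij}.
\end{equation}
Its {\it velocity} is $V(J):=\sum_i\int J_i$. We introduce
\[
f_{ij}:=\frac12\log\frac{\mu_{ji}}{\mu_{ij}},\qquad w_{ij}:=2\sqrt{\mu_{ij}\mu_{ji}m_im_j},\qquad \Psi(z;w):=\sup_{s\in\R}\big(zs-w(\cosh s-1)\big).
\]
The function $\Psi(\cdot\,;w)$ is even, vanishes at $0$, and has derivative $\arsinh(z/w)$, which is concave for $z\ge0$. Hence $\Psi$ is strictly increasing in $|z|$, and
\begin{equation}\label{eq:Psi}
\Psi(\alpha z;w)\le\alpha^2\Psi(z;w)\ \ (\alpha\ge1),\qquad \Psi(z;w)\le|z|\arsinh\frac{|z|}w,\qquad\Psi(z;w)\le\frac{z^2}{2w}.
\end{equation}
The {\it cost} of $(m,J,F)$ is $\cC(m,J,F):=T(J)+S(F)+B(F)+U(m)$, where
\begin{gather*}
T(J):=\sum_i\int\frac{|J_i|^2}{4\sigma_im_i},\qquad S(F):=\sum_{i<j}\int\Psi(F_{ij};w_{ij}),\qquad B(F):=\sum_{i<j}\int f_{ij}F_{ij},\\
U(m):=\sum_i\int\big(\sigma_i|\nabla\sqrt{m_i}|^2-a_{ii}m_i\big)-\sum_{i<j}\int w_{ij}.
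\end{gather*}
Only $B$ is odd in the flow, and only $U$ involves the growth rates.

\begin{prop}\label{prop:var}
\begin{enumerate}[label={\rm(\roman*)}]
\item For every density and every flow, $H^*(V(J))\le\cC(m,J,F)$.
\item For every $v\in\R^N$ there are a density and a smooth flow of velocity $v$ with $H^*(v)=\cC(m,J,F)$.
\item Let a density $m$ and a vector $v$ be given. There are growth rates and a smooth flow of velocity $v$ such that $H^*(v)=\cC(m,J,F)=0$. By {\rm(i)}, this flow minimizes $T+S+B$ among the flows of velocity $v$.
\end{enumerate}
\end{prop}

\begin{proof}
\step1 Two identities. Say that $g=(g_i)$ has {\it slope} $p$ if every $\hat g_i:=g_i-p\cdot x$ is periodic. Set
\[
\cE(m,g):=\sum_i\int\sigma_im_i|\nabla g_i|^2+\sum_{i<j}\int w_{ij}\big(\cosh(g_i-g_j-f_{ij})-1\big)-U(m).
\]
If $\varphi_i=\sqrt{m_i}\,e^{-g_i}$, an integration by parts gives
\begin{equation}\label{eq:DV}
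\sum_i\int m_i\frac{(\cL\varphi)_i}{\varphi_i}=\cE(m,g).
\end{equation}
Next, multiplying \eqref{eq:flow} by $\hat g_i$, integrating and summing, we get
\[
p\cdot V(J)=\sum_i\int J_i\cdot\nabla g_i+\sum_{i<j}\int F_{ij}(g_i-g_j).
\]
Young's inequality and the definition of $\Psi$ then yield
\begin{equation}\label{eq:Young}
p\cdot V(J)-\cE(m,g)\le\cC(m,J,F),
\end{equation}
with equality when
\begin{equation}\label{eq:opt}
J_i=2\sigma_im_i\nabla g_i,\qquad F_{ij}=w_{ij}\sinh(g_i-g_j-f_{ij}).
\end{equation}
With $\psi_i:=\sqrt{m_i}\,e^{g_i}$, formulas \eqref{eq:opt} read $J_i=\sigma_i(\varphi_i\nabla\psi_i-\psi_i\nabla\varphi_i)$ and $F_{ij}=a_{ij}\psi_i\varphi_j-a_{ji}\psi_j\varphi_i$. They imply
\begin{equation}\label{eq:Green}
\dv J_i-\sum_jF_{ij}=\varphi_i(\cL^*\psi)_i-\psi_i(\cL\varphi)_i .
\end{equation}

\step2 Proof of (i) and (ii). Given $m$ and $p$, let $\varphi$ be the eigenfunction associated with $H(p)$ and put $g_i=\log(\sqrt{m_i}/\varphi_i)$. By \eqref{eq:DV}, $\cE(m,g)=H(p)$. Taking the supremum over $p$ in \eqref{eq:Young} proves (i).

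Constant fields $J_i$ with $F=0$ form flows of any velocity. So $H^*$ is finite, $H$ is superlinear, and every $v$ equals $\nabla H(p)$ for some $p$. Let $\varphi,\psi$ be the direct and adjoint eigenfunctions for this $p$, normalized so that $m_i:=\varphi_i\psi_i$ is a density. Define $(J,F)$ by \eqref{eq:opt} with $g_i=\frac12\log(\psi_i/\varphi_i)$. It is a flow by \eqref{eq:Green}, and
\[
p\cdot V(J)-H(p)=\cC(m,J,F)\ge H^*(V(J)).
\]
Hence equality holds, and $V(J)$ is a subgradient of $H$ at $p$. Therefore $V(J)=v$.

\step3 Proof of (iii). The functional $\cE(m,g)+U(m)-p\cdot v$ does not involve the growth rates. It is convex in $(p,\hat g)$ and coercive on the subspace of $\R^N\times H^1(\T)^d$ where $\sum_i\int\hat g_i=0$. We claim that it has a smooth critical point.

For $R>\max\|f_{ij}\|_\infty$, replace $\cosh$ by a smooth even function $\Phi_R$ that equals $\cosh$ on $[-R,R]$ and satisfies $1\le\Phi_R''\le C_R$. The modified functional has a minimizer. It is smooth, and bounded in $\R^N\times H^1$ independently of $R$. Since $\Phi_R'$ is increasing,
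\[
\Phi_R'(\hat g_i-\hat g_j-f_{ij})\,\big[(\hat g_i-k)_+-(\hat g_j-k)_+\big]\ge-C\big[(\hat g_i-k)_++(\hat g_j-k)_+\big],
\]
with $C$ independent of $R$ and $k$. Testing the $i$-th Euler--Lagrange equation with $(\hat g_i-k)_+$ and summing, we find
\[
\sum_i\int|\nabla(\hat g_i-k)_+|^2\le C\sum_i\int(\hat g_i-k)_+ .
\]
The De Giorgi--Stampacchia iteration bounds $\hat g$ from above independently of $R$, and a lower bound is obtained in the same way. For large $R$ the modification is inactive, which proves the claim.

The Euler--Lagrange equations say that \eqref{eq:opt} defines a flow (variations of $\hat g$) of velocity $v$ (variations of $p$). Put $\varphi_i=\sqrt{m_i}\,e^{-g_i}$, and define the smooth periodic functions $a_{ii}$ by the equation $\cL\varphi=(p\cdot v)\varphi$. Then $H(p)=p\cdot v$, so $H^*(v)\ge0$. By \eqref{eq:DV} and the case of equality in \eqref{eq:Young}, $\cC(m,J,F)=0$. Statement (i) gives $H^*(v)\le0$.
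\end{proof}

\subsection{Reversing a flow: proof of Theorem \ref{thm:recip}}

\begin{proof}[Proof of Theorem \ref{thm:recip}]
Let $v\in\R^N$ and take $(m,J,F)$ as in Proposition \ref{prop:var}(ii). Detailed balance means that $f_{ij}=\frac12(\log\pi_j-\log\pi_i)$. By \eqref{eq:flow},
\[
B=\frac12\sum_i\int J_i\cdot\nabla\log\pi_i .
\]
The Cauchy--Schwarz inequality gives $\sum_i\int|J_i|/\sqrt{\sigma_i}\le2\sqrt T$. Therefore, with $\beta:=b\sqrt{\sigma_{\max}}$,
\begin{equation}\label{eq:CS}
|B|\le b\sqrt T,\qquad |v|\le2\sqrt{\sigma_{\max}T},\qquad |B|\,|v|\le2\beta T .
\end{equation}
For $\alpha\in[-1,1]$ we test Proposition \ref{prop:var}(i) with $(m,\alpha J,\alpha F)$. Since $S(\alpha F)\le S(F)$,
\begin{equation}\label{eq:rev}
H^*(\alpha v)\le H^*(v)-(1-\alpha)\big((1+\alpha)T+B\big).
\end{equation}

Let $\W\cap\R e=[s_-,s_+]e$. If $s_+\le\beta$, then $s_++s_-\le2\beta$. Otherwise take $v=s_+e$ and $\alpha=2\beta/s_+-1$. By \eqref{eq:CS} we have $(1+\alpha)T\ge|B|$, so \eqref{eq:rev} gives $\alpha v\in\W$. Thus $s_-\le2\beta-s_+$ in this case too. Changing $e$ into $-e$, we obtain $\asym(\W)\le2\beta$.

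Finally, let $v$ minimize $H^*$ and take $\alpha=0$. By \eqref{eq:eig} and \eqref{eq:rev}, $\lambda_1^\infty-\lambda_1^{per}\le-T+b\sqrt T\le b^2/4$.
\end{proof}

\subsection{Large growth rates: proof of Theorem \ref{thm:tri}}

Write $x=(x_1,x')$. Let $\theta_1,\dots,\theta_d$ be smooth positive periodic functions of $x_1$ with sum $1$. Let $\chi$ be a smooth positive periodic function of $x'$ with integral $1$. (If $N=1$ there is no variable $x'$, and $\chi=1$.) We define
\begin{equation}\label{eq:m}
\rho(x_1):=\int\chi\sum_i\frac{\theta_i}{\sigma_i}\,\dd x',\qquad \ell_\theta:=\int_0^L\sqrt\rho\,\dd x_1,\qquad m_i:=\frac{\theta_i\chi}{\ell_\theta\sqrt\rho\,\sigma_i},\qquad \bar J_i:=\theta_i\chi\,e_1 .
\end{equation}
Then $m$ is a density, $V(\bar J)=Le_1$ and $T(\bar J)=\ell_\theta^2/4$. Moreover, every flow of velocity $cLe_1$ satisfies
\begin{equation}\label{eq:orth}
T(J)=\frac{c^2\ell_\theta^2}4+T(J-c\bar J).
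\end{equation}
Indeed, the cross term is a multiple of $\int\sqrt{\rho(x_1)}\,e_1\cdot Y$, where $Y=\sum_i(J_i-c\bar J_i)$ is divergence-free and has zero mean. It vanishes because $\sqrt{\rho}\,e_1$ is a constant vector plus a periodic gradient.

For an antisymmetric array of measures on $\T$, we set $\|F\|:=\sum_{i<j}|F_{ij}|(\T)$.

\begin{lem}\label{lem:large}
Let $(\bar J,\bar F)$ be a smooth flow with $B(\bar F)<0$. Suppose that $\bar F$ is the only antisymmetric array of measures with $\sum_jF_{ij}=\dv\bar J_i$ for all $i$ and $\|F\|\le\|\bar F\|$. Then there are viable growth rates, depending on a large parameter $c$, for which $\W\cap\R e_1=[s_-,s_+]e_1$ with
\[
\liminf_{c\to\infty}\,(s_++s_-)\ge-\frac{4L\,B(\bar F)}{\ell_\theta^2}.
\]
\end{lem}

\begin{proof}
Apply Proposition \ref{prop:var}(iii) with the density \eqref{eq:m} and $v=-cLe_1$, and let $(J,F)$ be the resulting flow. We compare it with $(-c\bar J,-c\bar F)$. By \eqref{eq:orth} and \eqref{eq:Psi},
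\[
T(J+c\bar J)+S(F)+B(F)\le S(c\bar F)-cB(\bar F)\le\|\bar F\|\,c\log c+Cc .
\]
On the other hand, the choice $s=\pm\log c$ in the definition of $\Psi$ gives
\[
S(F)+B(F)\ge(\log c-C)\|F\|-Cc .
\]
Consequently $T(J+c\bar J)=O(c\log c)$ and $\limsup\|F\|/c\le\|\bar F\|$. In particular $-J/c\to\bar J$ in $L^2$, so by our assumption every weak-$*$ limit of $-F/c$ equals $\bar F$. We conclude that
\[
B:=B(F)=-cB(\bar F)+o(c)>0,\qquad P:=T(J)+S(F)=\frac{c^2\ell_\theta^2}4+O(c\log c).
\]

Recall that $P+B+U=0$. The zero flow gives $H^*(0)\le U<0$, so the growth rates are viable. Since $H^*(v)=0$, we have $s_-=-cL$. Now let $\alpha:=1+B/P$. By \eqref{eq:Psi},
\[
H^*(-\alpha v)\le\cC(m,-\alpha J,-\alpha F)\le(\alpha^2-1)P-(\alpha+1)B=0 .
\]
Hence $s_++s_-\ge(\alpha-1)cL=cLB/P$, which has the required limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tri}]
Statement (i) and the upper bound in (ii) follow from Theorem \ref{thm:recip}. It remains to bound $\Delta$ from below.

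\step1 Itineraries. Take points $0<y_1<\dots<y_n<L$, a point $x_0'$, and types $i_0,i_1,\dots,i_n=i_0$ with $i_k\ne i_{k-1}$. We claim that
\begin{equation}\label{eq:itin}
\Delta\ge-\frac{2\sigma_{\min}}L\sum_{k=1}^nf_{i_ki_{k-1}}(y_k,x_0'),\qquad\sigma_{\min}:=\min_i\min_\T\sigma_i .
\end{equation}
We may assume that the sum is negative. Choose disjoint closed intervals $I_k$ around the $y_k$. Let $\vartheta(x_1)\in\R^d$ be smooth, periodic and constant between these intervals. On $I_k$, let it move monotonically along the segment from the $i_{k-1}$-th to the $i_k$-th basis vector. Put $\theta_i=\frac12\vartheta_i+\frac1{2d}$. On the slab $Z_k=\{x_1\in I_k\}$ put $\bar F_{i_ki_{k-1}}=-\bar F_{i_{k-1}i_k}=\theta_{i_k}'\chi$, and let all other entries vanish. Then $(\bar J,\bar F)$ is a flow and $\|\bar F\|=n/2$.

Let $F$ be another solution of $\sum_jF_{ij}=\dv\bar J_i$. Integrating the equations for $i_k$ and $i_{k-1}$ over $Z_k$ and subtracting, we get
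\[
1\le2|F_{i_ki_{k-1}}|(Z_k)+\sum_{j\ne i_k,i_{k-1}}\big(|F_{i_kj}|+|F_{i_{k-1}j}|\big)(Z_k).
\]
So the mass of $F$ in $Z_k$ is at least $1/2$, with equality only if all entries other than $F_{i_ki_{k-1}}=-F_{i_{k-1}i_k}$ vanish there. Hence $\|F\|\le n/2$ forces $F=\bar F$.

Now shrink the intervals and let $\chi$ concentrate at $x_0'$. Then $B(\bar F)$ tends to one half of the sum in \eqref{eq:itin}, while $\ell_\theta^2\le L^2/\sigma_{\min}$. Lemma \ref{lem:large} proves the claim.

\step2 Conclusion. If $f_{ij}+f_{jk}+f_{ki}\equiv0$ for all triples of distinct types, then detailed balance holds with $\pi_1=1$ and $\pi_i=\mu_{i1}/\mu_{1i}$. So in case (iii) there are a point $x_0$ and a cycle of three types whose sum of $f$'s at $x_0$ is nonzero. Reversing the cycle if needed, we make this sum negative. We run through the cycle as many times as we like, with all the points $(y_k,x_0')$ close to $x_0$. Then \eqref{eq:itin} gives $\Delta=\infty$.

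In case (ii) some $f_{ij}$ is non-constant. After permuting the coordinates, it takes different values at two points $(y_1,x_0')$ and $(y_2,x_0')$. One of the itineraries $(i,j,i)$ and $(j,i,j)$ then gives $\Delta>0$.
\end{proof}

\section{The two-type system on the line}\label{sec:line}

In this section we prove Theorem \ref{thm:line}. Here $f_{12}=\omega/2$. A flow of velocity $v$ is a pair of Lipschitz functions with $J_1+J_2=c:=v/L$, together with $F_{12}=J_1'$, and
\[
B=-\frac12\int J_1\,\omega' .
\]
For a measurable function $\theta:\T\to[0,1]$ we set
\[
\cA(\theta):=\int\theta\,\omega',\qquad\ell(\theta):=\int\Big(\frac\theta{\sqrt{\sigma_1}}+\frac{1-\theta}{\sqrt{\sigma_2}}\Big).
\]
Indicator functions are weak-$*$ dense among such functions. So the suprema in \eqref{eq:Gamma} do not change when $E$ is replaced by $\theta$. The reflection $x\mapsto-x$ exchanges $c_R$ with $c_L$ and $\Gamma_+$ with $\Gamma_-$. It therefore suffices to prove the assertions about $\Gamma_+$ and $G$.

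\subsection{The upper bounds}

The optimal flow may circulate between the two types inside the cell. We leave this part unchanged and reverse only the rest.

\begin{lem}\label{lem:through}
For every $v\ne0$ there is $\theta:\T\to[0,1]$ such that, with $\gamma:=2L\cA(\theta)/\ell(\theta)^2$,
\begin{equation}\label{eq:through}
H^*(\alpha v)\le H^*(v)-(1-\alpha)\frac{\ell(\theta)^2}{4L^2}\,v\,\big((1+\alpha)v-\gamma\big)\qquad\text{for all }\alpha\in[-1,1].
\end{equation}
The inequality is strict if $|\alpha|<1$ and $\gamma\ne0$.
\end{lem}

\begin{proof}
Take $(m,J,F)$ from Proposition \ref{prop:var}(ii). Define the Lipschitz functions
\[
\theta:=\min\big(1,\max(0,J_1/c)\big),\qquad X_1:=c\theta,\qquad X_2:=c(1-\theta),\qquad Y_i:=J_i-X_i .
\]
Considering separately the cases $J_1/c<0$, $0\le J_1/c\le1$ and $J_1/c>1$, we see that $X_iY_i\ge0$ everywhere for $i=1,2$.

The pair $J^\alpha:=Y+\alpha X$ defines a flow of velocity $\alpha v$. We have $(J_i^\alpha)^2\le J_i^2-(1-\alpha^2)X_i^2$, and $T(X)\ge c^2\ell(\theta)^2/4$ by the Cauchy--Schwarz inequality. Thus $T$ decreases by at least $(1-\alpha^2)c^2\ell(\theta)^2/4$. The term $B$ changes by $(1-\alpha)c\cA(\theta)/2$. Finally, $(J_1^\alpha)'=\alpha J_1'$ on $\{0<\theta<1\}$, and $(J_1^\alpha)'=J_1'$ almost everywhere else. So $S$ does not increase, and it strictly decreases if $|\alpha|<1$ and $\theta$ is non-constant. The latter holds when $\gamma\ne0$. Proposition \ref{prop:var}(i) completes the proof.
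\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:line}(i)]
Since $c_R+c_L>0$, we always have $c_R-c_L<2c_R$. So we may assume $c_R>0$. Apply Lemma \ref{lem:through} with $v=c_R$, and note that $\gamma\le\Gamma_+$.
\begin{itemize}
\item If $\gamma\le0$, the choice $\alpha=-1$ gives $c_L\ge c_R$.
\item If $0<\gamma<2v$, the choice $\alpha=\gamma/v-1$ gives $H^*(\gamma-c_R)<0$, so $c_R-c_L<\gamma$.
\item If $\gamma\ge2v$, then $c_R-c_L<2v\le\gamma$.
\end{itemize}
In all cases $c_R-c_L<\Gamma_+$.

Next let $v$ minimize $H^*$. If $v=0$, then $\lambda_1^\infty=\lambda_1^{per}$. Otherwise \eqref{eq:through} with $\alpha=0$ gives
\[
\lambda_1^\infty-\lambda_1^{per}\le\frac{\ell(\theta)^2}{4L^2}\,v(\gamma-v)\le\frac{\cA(\theta)^2}{4\ell(\theta)^2}\le G .
\]
The first inequality is strict if $\gamma\ne0$, and the last one is strict if $\gamma=0$.
\end{proof}

\subsection{Optimality}

Let $\theta:\T\to(0,1)$ be smooth. We use \eqref{eq:m} with $(\theta_1,\theta_2)=(\theta,1-\theta)$, and we set $\gamma_\theta:=2L\cA(\theta)/\ell_\theta^2$. If $\theta$ tends to the indicator function of $E$ in $L^1$, then $\cA(\theta)\to\cA(E)$ and $\ell_\theta\to\ell(E)$. We can therefore choose $\theta$ so that $\gamma_\theta$ is as close to $\Gamma_+$ as we wish, or so that $\cA(\theta)^2/(4\ell_\theta^2)$ is as close to $G$ as we wish.

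\begin{proof}[Proof of Theorem \ref{thm:line}(ii)]
The only solution of \eqref{eq:flow} for $\bar J$ is $\bar F_{12}=\theta'$, and $B(\bar F)=-\cA(\theta)/2$. By Lemma \ref{lem:large}, the supremum of $c_R-c_L$ is at least $\gamma_\theta$ whenever $\gamma_\theta>0$. Together with (i), this shows that it equals $\Gamma_+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:line}(iii)]
\step1 Strong coupling. Fix $\theta$ and the density \eqref{eq:m}. Multiplying the mutation rates by $M$ multiplies $w_{12}$ by $M$ and leaves $T$ and $B$ unchanged. Let $I_M(v)$ be the infimum of $T+S+B$ over the flows of velocity $v=cL$. Write $J=c\bar J+(y,-y)$. By \eqref{eq:orth},
\[
T+B=\frac{c^2\ell_\theta^2}4-\frac{c\,\cA(\theta)}2+\Big[T(y,-y)-\frac12\int y\,\omega'\Big].
\]
The bracket does not depend on $c$ and is minimized by a smooth function $y$. Since $S\ge0$, and $S=O(1/M)$ for a fixed smooth flow by \eqref{eq:Psi}, we obtain
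\begin{equation}\label{eq:IM}
\lim_{M\to\infty}I_M(v)=\frac{\ell_\theta^2}{4L^2}\Big(v-\frac{\gamma_\theta}2\Big)^2+\text{const}.
\end{equation}
By Proposition \ref{prop:var}, for any $v_0$ and $M$ there are growth rates such that
\begin{equation}\label{eq:pin}
H^*(v_0)=0,\qquad H^*(v)\le I_M(v)-I_M(v_0)\quad\text{for all }v .
\end{equation}

\step2 The eigenvalues. Take $v_0=0$ and $v=\gamma_\theta/2$ in \eqref{eq:pin}. Then $\lambda_1^\infty=0$, and $\lambda_1^{per}\le-\cA(\theta)^2/(4\ell_\theta^2)+o(1)$ as $M\to\infty$. So the supremum of the gap is $G$.

\step3 The edge of the strip. Let $0<\varepsilon<h$. Take $v_0=(\gamma_\theta-h)/2$ and $v=(\gamma_\theta+h)/2-\varepsilon$. For large $M$, \eqref{eq:IM} and \eqref{eq:pin} give $H^*(v)<0=H^*(v_0)$. The growth rates are then viable, $-c_L=v_0$, and $v<c_R<\Gamma_+-v_0$ by (i). Letting $\gamma_\theta\to\Gamma_+$ and $\varepsilon\to0$, we see that the interval of length $h$ centered at $\Gamma_+/2$ is a limit of invasion shapes, for every $h>0$.

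\step4 Filling the strip. Adding a constant $s$ to both growth rates replaces $\W$ by $\{H^*\le s\}$. The function $H^*$ has a unique minimizer, because $H$ is differentiable at $0$. So the length of this interval increases strictly and continuously from $0$ to $\infty$.

Fix $h>0$. For each $(r,M)$ exactly one value of $s$ gives length $h$, and the center of the corresponding interval depends continuously on $(r,M)$. The set of these centers is therefore connected. By (i) it lies in $(-\Gamma_-/2,\Gamma_+/2)$. Apply Step 3 with a length $h'$ slightly larger than $h$, and then decrease $s$ until the length is $h$. The intervals are nested, so the center moves by at most half the decrease in length. Hence the supremum of the centers is $\Gamma_+/2$. By reflection, their infimum is $-\Gamma_-/2$. Since the length of $\W$ is $c_R+c_L$ and its center is $(c_R-c_L)/2$, the proof is complete.
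\end{proof}

\section{A singular limit: the invasion shapes}\label{sec:sing}

The idea is to confine the population to finitely many thin closed tubes in $\T$, each of which carries it at one prescribed velocity. In the plane the tubes must cross. We keep them independent by letting them use different types at each crossing.

\begin{proof}[Proof of Theorem \ref{thm:shape}]
The vectors $v$ with $v\cdot\nabla\omega\equiv0$ form a proper subspace. By approximation, we may assume that $K$ is the convex hull of nonzero, pairwise non-parallel vectors $v_1,\dots,v_n$ that have rational directions and lie outside this subspace.

\step1 Colored lines. For each $k$, choose a closed straight line $\gamma_k\subset\T$ in the direction $\nu_k=v_k/|v_k|$ on which $\omega$ is non-constant. Let $\ell_k$ be its length. After small translations, the lines are disjoint if $N\ge3$. If $N=2$, they cross at finitely many points, each of which lies on only two lines.

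Cut each $\gamma_k$ into an even number of arcs, colored alternately $1$ and $2$. We require that no cut be at a crossing, that the two arcs through a crossing have different colors, and that on each line
\begin{equation}\label{eq:gain}
\sum_{\text{arcs of color }1}\big(\omega(\text{end})-\omega(\text{start})\big)>0 .
\end{equation}
To achieve this, give color $1$ to one arc along which $\omega$ increases and color $2$ to the rest. Then change the color on very short arcs around the crossings, where needed.

Below, $a$ denotes an arc, $i$ its color and $z_a$ its end point. The next arc on the same line is $a'$, and its color is $i'$. Condition \eqref{eq:gain} says that $\sum_af_{i'i}(z_a)<0$ on each line, where $f_{12}=-f_{21}=\omega/2$. So there are constants $G_a$ with
\begin{equation}\label{eq:Ga}
G_{a'}-G_a-f_{i'i}(z_a)>0\qquad\text{for all }a .
\end{equation}

\step2 Tubes with prescribed velocity. Near $\gamma_k$ we use the arc length $s$ and transverse coordinates $y\in\R^{N-1}$. Let $I_a$ be the open arc $a$ lengthened by $\delta$ at both ends, and let $D_a:=I_a\times\{|y|<\delta\}$. The {\it junction} $Z_a$ is the component of $D_a\cap D_{a'}$ that contains $z_a$. Fix $\delta$ so small that the following hold:
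\begin{itemize}
\item cylinders of the same color have disjoint closures;
\item the junctions have disjoint closures, and $\overline{Z_a}$ meets the closure of no cylinder other than $D_a$ and $D_{a'}$;
\item inequality \eqref{eq:Ga} holds with $z_a$ replaced by any point of $\overline{Z_a}$.
\end{itemize}
Let $\Omega_i$ be the union of the cylinders of color $i$. The $k$-th {\it tube} is the family of the cylinders along $\gamma_k$.

Let $\chi(y)$ and $\xi_a(s)$ be positive principal Dirichlet eigenfunctions of the Laplacian on the ball $\{|y|<\delta\}$ and on $I_a$. Put $m_i:=\xi_a^2\chi^2/\sigma_i$ on $D_a$. We normalize so that $\int\chi^2\dd y=1$ and $m$ has mass $1$ on each tube. Let $(\vartheta_a)$ be a smooth partition of unity on $\gamma_k$, with $\vartheta_a$ compactly supported in $I_a$ and monotone across each junction. Put $c_k:=\tau|v_k|/\ell_k$. On $D_a$, define $g_i=g_a(s)$ by
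\[
2\xi_a^2\,g_a'=c_k\vartheta_a,\qquad g_a=G_a\ \text{ at the start of }I_a .
\]
Then
\[
J_i:=2\sigma_im_i\nabla g_i=c_k\vartheta_a\chi^2\nu_k ,
\]
and the integral of $J_1+J_2$ over the $k$-th tube is $\tau v_k$. Equation \eqref{eq:flow} holds in $\Omega_1$ and $\Omega_2$ if we set $F_{i'i}:=c_k\vartheta_{a'}'\chi^2\ge0$ on $Z_a$, and $F=0$ outside the junctions.

As $\tau\to0$ we have $g_a\to G_a$ uniformly. So for small $\tau$, which we now fix, $g_{a'}-g_a-f_{i'i}>0$ on $\overline{Z_a}$. Define $\mu\ge0$ on $Z_a$ by
\[
F_{i'i}=2\mu\sqrt{m_1m_2}\,\sinh(g_{a'}-g_a-f_{i'i}).
\]
The factor $\chi^2$ cancels, so $\mu$ is smooth on $\overline{Z_a}$. It is not identically zero, and it vanishes near the two ends of $Z_a$. Extend it to a smooth nonnegative function on $\T$ that vanishes on the cylinders outside the junctions. With $\mu_{21}:=\mu e^{\omega/2}$ and $\mu_{12}:=\mu e^{-\omega/2}$, both relations \eqref{eq:opt} hold.

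Let $\varphi_i:=\sqrt{m_i}\,e^{-g_i}$ and $\psi_i:=\sqrt{m_i}\,e^{g_i}$ on $\Omega_i$, extended by zero. Define $a_{ii}$ on $\Omega_i$ by $(\cL\varphi)_i=0$. This function is smooth up to the boundary. Indeed, with $\zeta:=\xi_a\chi e^{-g_a}$,
\[
\frac{\dv(\sigma_i\nabla\varphi_i)}{\varphi_i}=\sigma_i\frac{\Delta\zeta}\zeta-\sqrt{\sigma_i}\,\Delta\sqrt{\sigma_i},
\]
where $g_a'$ has compact support in $I_a$, and $\chi$ cancels in the coupling term. We extend $a_{ii}$ smoothly to $\T$. By \eqref{eq:Green}, we also have $(\cL^*\psi)_i=0$ in $\Omega_i$.

Consider the operator $e^{p\cdot x}\cL e^{-p\cdot x}$, with the $i$-th component posed on $\Omega_i$ under Dirichlet conditions. Since $\mu=0$ at the crossings, it splits into $n$ independent problems, one on each tube. Each of them is irreducible, because consecutive cylinders are coupled in both directions. By the Krein--Rutman theorem, the $k$-th problem has a simple principal eigenvalue $H_k(p)$, which is its only eigenvalue with a nonnegative eigenfunction. It is analytic in $p$ \cite{Kat}. At $p=0$ the direct and adjoint eigenfunctions are $\varphi$ and $\psi$. First-order perturbation theory therefore gives
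\begin{equation}\label{eq:Hk}
H_k(0)=0,\qquad\nabla H_k(0)=\sum_i\int_{\text{tube }k}\sigma_i(\varphi_i\nabla\psi_i-\psi_i\nabla\varphi_i)=\tau v_k .
\end{equation}

\step3 A hostile exterior. Let $\Theta_i\ge0$ be smooth and vanish exactly on $\overline{\Omega_i}$. Let $H^R$ be the function $H$ for the system on $\T$ in which $a_{ii}$ is replaced by $a_{ii}-R\Theta_i$ and $\mu$ by $\mu+1/R$. Its mutation rates are positive and have bias $\omega$. By monotonicity with respect to the domain and the coupling, $H^R\ge\max_kH_k$. We claim that
\begin{equation}\label{eq:pen}
H^R\to\max_kH_k\quad\text{locally uniformly as }R\to\infty .
\end{equation}
Fix $p$, and let $\phi^R$ be the periodic principal eigenfunction of the conjugated operator, normalized in $L^2$. Testing its equation with $\phi^R$ gives
\[
H^R(p)+\sum_i\int\big(\sigma_i|\nabla\phi_i^R|^2+R\,\Theta_i(\phi_i^R)^2\big)\le C .
\]
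Along a subsequence, $H^R(p)$ converges, and $\phi^R$ converges weakly in $H^1$ and strongly in $L^2$ to some nonzero $\phi\ge0$. Each $\phi_i$ vanishes outside $\overline{\Omega_i}$, so it belongs to $H^1_0(\Omega_i)$. Thus $\phi$ is a nonnegative eigenfunction of the Dirichlet problem. Restricting it to a tube on which it is nonzero, we find that the limit of $H^R(p)$ is some $H_k(p)$. This proves pointwise convergence, and \eqref{eq:pen} follows because the $H^R$ are convex. The same argument, applied with the $k$-th tube alone, shows that $H_k$ is convex.

\step4 Conclusion. Let $h_K(p):=\max_kp\cdot v_k$ be the support function of $K$. By \eqref{eq:Hk} and convexity, $H^R\ge\tau h_K$ on $\R^N$. Also by \eqref{eq:Hk}, there is $\varrho>0$ such that
\[
\max_kH_k(p)\le\tau h_K(p)+\varepsilon\quad\text{for }|p|=\varrho,\qquad\text{where }\varepsilon:=\tau\eta\varrho/3 .
\]
By \eqref{eq:pen}, we can choose $R$ such that $H^R\le\tau h_K+2\varepsilon$ on this sphere. Add $\varepsilon$ to both growth rates, so that $H=H^R+\varepsilon$. Then $H(0)>0$, and $H\ge\tau h_K$ gives $\tau K\subset\W$. Conversely, if $v\in\W$ and $|e|=1$, then
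\[
v\cdot e\le\frac{H(\varrho e)}\varrho\le\tau\big(h_K(e)+\eta\big).
\]
So $\tau^{-1}\W$ lies within distance $\eta$ of $K$.
\end{proof}

\appendix
\begin{center}\Large\bf Appendix\end{center}

\section{On the spreading of the nonlinear system}

We prove Proposition \ref{prop:spread}, using the comparison in the cooperative zone of \cite{GM1} and a classical large deviation argument \cite{GF}.

\step1 The upper estimate. The solution is nonnegative and is a subsolution of the linearized system, which is cooperative. Hence $|u(t,x)|\le C_p\,e^{H(p)t-p\cdot x}$ for each $p$. For each $v\notin\W$ there is $p$ with $p\cdot v>H(p)$. Finitely many values of $p$ suffice to make $\max_p(p\cdot v-H(p))$ uniformly positive on $C'$: the vectors $\pm e_l$ handle large $|v|$, and compactness handles the rest. This proves the second assertion.

\step2 A comparison from below. Choose $v_1,\dots,v_n$ with $H^*(v_k)<0$ whose convex hull contains $C$ in its interior. Subtract $\delta\in(0,\min\mu_{ij})$ from every entry $a_{ij}$. Let $H_\delta$ and $P_t$ be the corresponding eigenvalue and linear semigroup. For small $\delta$ we still have $H_\delta^*(v_k)<0$ for all $k$.

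Put $\eta_0:=\delta/\max\kappa_{ij}$. Wherever $u_i\le\eta_0$, the $i$-th reaction term in \eqref{eq:sys} is at least $\sum_j(a_{ij}-\delta)u_j$. Suppose that $0\le w\le u(t_0,\cdot)$ and $P_tw\le\eta_0$ for $0\le t\le t_1$. Then $u_i\le\eta_0$ wherever $u_i(t_0+t,\cdot)<(P_tw)_i$. So $(P_tw-u(t_0+t,\cdot))_+$ is a subsolution of the cooperative linear system with zero initial value, and
\begin{equation}\label{eq:comp}
u(t_0+t,\cdot)\ge P_tw\qquad\text{for }0\le t\le t_1 .
\end{equation}

\step3 Linear growth along $v_k$. Let $Q$ be a period cell, and let $\mathbf 1_Q$ be the vector whose components all equal the indicator function of $Q$. Integration against the adjoint eigenfunctions shows that, for each $q$, the integral $\int_{\R^N}|P_t\mathbf 1_Q|\,e^{q\cdot x}\dd x$ lies between two positive multiples of $e^{H_\delta(q)t}$.

Take $p$ with $\nabla H_\delta(p)=v_k$, and let $\varepsilon>0$. Using $q=p\pm\varrho e_l$ with $\varrho$ small, Chebyshev's inequality shows that the region $|x-tv_k|>\varepsilon t$ contributes a vanishing fraction of the integral for $q=p$. Hence some cell $Q+z$, with $z\in(L\mathbb Z)^N$ and $|z-tv_k|\le\varepsilon t+O(1)$, carries a mass of $P_t\mathbf 1_Q$ at least
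\[
c\,t^{-N}\exp\big(t(-H_\delta^*(v_k)-\varepsilon|p|)\big).
\]
This tends to infinity when $\varepsilon$ is small. The kernel of $P_1$ is positive, continuous and invariant under lattice translations. It follows that there are $t_1>0$ and lattice vectors $z_k$, with $z_k/t_1$ as close to $v_k$ as we wish, such that $P_{t_1}\mathbf 1_Q\ge\mathbf 1_{Q+z_k}$ for all $k$.

\step4 Iteration. By the strong maximum principle, $u(1,\cdot)\ge a\mathbf 1_Q$ for some $a>0$. We decrease $a$ so that $aP_t\mathbf 1_Q\le\eta_0$ for $t\le t_1+1$. By \eqref{eq:comp} and induction, $u(1+lt_1,\cdot)\ge a\mathbf 1_{Q+z}$ whenever $z$ is a sum of $l$ of the vectors $z_k$.

Let $t$ be large, $x\in tC$ and $l=\lfloor(t-2)/t_1\rfloor$. Since $C$ lies in the interior of the convex hull of the $z_k/t_1$, the point $x$ is within a bounded distance of such a sum $z$. One more application of \eqref{eq:comp}, over a time between $1$ and $t_1+1$, gives a positive lower bound on $u(t,x)$ that is independent of $t$ and $x$. \qed

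\end{document}
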